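\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]

\def\GL{{\rm GL}}
\def\G{{\rm G}}
\def\Gal{{\rm Gal}}
\def\Li{{\rm Li}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Qb{\overline{\mathbb{Q}}}
\def\Fb{\overline{\mathbb{F}}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\bG{\mathbf{G}}
\def\bC{\mathbf{C}}
\def\bH{\mathbf{H}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\fS{\mathfrak{S}}

\title{On the prime factors of Frobenius traces of arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{11F30, 11F80, 11G25, 11N36, 11N60, 11R45}
\keywords{Largest prime factor, Frobenius traces, compatible systems, Erd\H{o}s--Kac theorem}

\begin{abstract}
Let $a(p)$ be the number of points modulo $p$ of a variety over $\Q$, or the Frobenius
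trace in a compatible system coming from geometry. We show that the primes fall into
finitely many Chebotarev classes, on each of which either $a(p)=cp^j$ or the sequence
$a(p)$ has a sieve dimension $\kappa$ which is a positive integer. In the second case,
for any function $g$ tending to zero, $a(p)$ has a prime factor larger than $p^{g(p)}$
for almost all $p$. Moreover $a(p)$ obeys an Erd\H{o}s--Kac law with mean
$\kappa\log\log p$, and it has a bounded number of prime factors infinitely often.
We assume nothing about the monodromy groups. The analytic input is the recent
zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

The letters $p$ and $\ell$ always stand for primes. We write $P(m)$ for the largest prime
factor of an integer $m$, and put $P(0)=P(\pm1)=1$. For $m\ne0$, we write $\Omega(m)$ and
$\omega(m)$ for the number of prime factors of $m$, counted with and without multiplicity.
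``Almost all'' refers to natural density among the primes under consideration.

Let $f$ be a non-CM newform of weight $k\ge2$ and trivial character, with integer Fourier
coefficients $a_f(m)$. Atkin and Serre \cite{Se76} asked whether
$|a_f(p)|\gg_\epsilon p^{(k-3)/2-\epsilon}$ when $k\ge4$. Bilu, Gun and Naik \cite{BGN}
proposed to measure $a_f(p)$ by its largest prime factor. They obtained
$P(a_f(p))>(\log p)^{1/8}(\log\log p)^{3/8-\epsilon}$ for almost all $p$. Under the
Generalized Riemann Hypothesis (GRH), they obtained
\begin{equation}\label{bgn}
P(a_f(p))>p^{g(p)}\quad\text{for almost all $p$, whenever } g(x)\to0 .
\end{equation}
Also under GRH, Murty and Murty \cite{MM1,MM2} found the normal order of $\omega(a_f(p))$
and proved an Erd\H{o}s--Kac theorem for it.

Such questions make sense for any sequence obtained by counting points modulo $p$. Under
GRH or a weaker zero-free half-plane, Erd\H{o}s--Kac theorems were proved for elliptic
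curves by Y.-R.~Liu \cite{YRL}, and for the traces of generic abelian varieties by Cojocaru,
Davis, Silverberg and Stange \cite{CDSS}. Almost prime values were found for elliptic curves
by Miri and Murty \cite{MiM} (see also \cite{DW}), and for generic abelian varieties by Bloom
\cite{Bl}.

These works need two things: a Chebotarev theorem with a power saving, and an explicit
description of the image of Galois modulo $\ell$. The first has just become available.
Following the zero-free half-plane for Dirichlet $L$-functions \cite{OAI}, Cureton and
Thorner (see \cite{Liu}) and B.~Liu \cite{Liu} obtained a zero-free half-plane common to all
Dedekind zeta functions. The second is not available for a general variety. There the
Mumford--Tate conjecture is open, and one cannot compute the density of the primes $p$ with
$\ell\mid a(p)$. In this article we show that no such description is needed.

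\begin{thm}\label{thmV}
Let $V$ be a smooth projective geometrically connected variety of positive dimension over
$\Q$, and let $N_V(p)$ be the number of $\F_p$-points of a fixed model of $V$.
\begin{enumerate}
\item[(a)] If $g(x)\to0$ as $x\to\infty$, then for almost all $p$ the integer $N_V(p)$ has a
prime factor $\ell\ne p$ with $\ell>p^{g(p)}$.
\item[(b)] There are a finite Galois extension $L/\Q$ and, for each conjugacy class $C$ of
$\Gal(L/\Q)$, an integer $\kappa_C\ge1$ with the following property. Over the primes $p\le x$
with Frobenius class $C$, the number $\omega(N_V(p))$ is asymptotically normal with mean and
variance $\kappa_C\log\log x$.
\item[(c)] There is an $R$ such that $\Omega(N_V(p))\le R$ for infinitely many $p$.
\end{enumerate}
\end{thm}

This applies, for instance, to every smooth projective curve and every non-zero abelian
variety over $\Q$. We deduce it from results which treat point counts and Fourier
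coefficients together.

Let $\G=\Gal(\Qb/\Q)$ and let $\sigma_p\in\G$ be an arithmetic Frobenius element at $p$. By a
\emph{geometric system} of degree $n$ we mean a family of continuous representations
$\rho_\ell:\G\to\GL_n(\Q_\ell)$, one for each $\ell$, with two properties.
\begin{itemize}
\item There are an integer $N\ge1$ and polynomials $\chi_p\in\Z[U]$ such that, for
$p\nmid\ell N$, the representation $\rho_\ell$ is unramified at $p$ and
$\det(U-\rho_\ell(\sigma_p))=\chi_p(U)$.
\item There is a smooth projective $\Q$-scheme $W$ such that the dual of each $\rho_\ell$ is a
subquotient of $H^*(W_{\Qb},\Q_\ell)$.
\end{itemize}
A \emph{Frobenius sequence} $a(p)$, defined for all but finitely many $p$, is a fixed
polynomial over $\Z$ in the coefficients of the $\chi_p$ of finitely many geometric systems.
The sequences $p$ and $a_f(p^m)$, for fixed $m$, are examples \cite{De1,Sch}. So is the
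number of $\F_p$-points of any scheme of finite type over $\Z$, by resolution of
singularities and \cite{De2}.

Given a Frobenius sequence, we shall fix a finite Galois extension $L/\Q$ and enlarge $N$ so
that $L$ is unramified outside $N$. For a conjugacy class $C$ of $\Gal(L/\Q)$, put
$$
\cP=\{p\nmid N:\ \sigma_p|_L\in C\},\qquad \cP(x)=\{p\in\cP:\ p\le x\}.
$$
Let $\delta(\ell)$ be the density in $\cP$ of the primes $p$ with $\ell\mid a(p)$. We call $a$
\emph{monomial on $C$} if there are integers $c$ and $j\ge0$ with $a(p)=cp^j$ for all
$p\in\cP$. The coefficients of a CM form at inert primes show that this case does occur. Our
central result says that it is the only exception.

\begin{thm}\label{thmK}
For every Frobenius sequence $a$ there is a finite Galois extension $L/\Q$ with the following
property. If $a$ is not monomial on a conjugacy class $C$ of $\Gal(L/\Q)$, then
$\delta(\ell)\ll1/\ell$ and there is an integer $\kappa\ge1$ such that
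$$
\sum_{\ell\le y}\ell\,\delta(\ell)=\kappa\,\Li(y)+O(y^{11/12}).
$$
\end{thm}

When $a(p)$ is a polynomial in $p$, this is the prime ideal theorem, and $\kappa$ is the
number of distinct irreducible factors of the polynomial other than the variable itself. In
the next four statements, $a$, $L$, $C$ and $\kappa$ are as in Theorem~\ref{thmK}, and $a$ is
not monomial on $C$. Constants may depend on these data.

\begin{thm}\label{thmP}
Let $a^\circ(p)$ be the prime-to-$p$ part of $a(p)$, with $a^\circ(p)=0$ if $a(p)=0$. For
$2\le y\le x$ we have
$$
\#\{p\in\cP(x):\ P(a^\circ(p))\le y\}\ \ll\ \pi(x)\Big(\frac{\log y}{\log x}\Big)^{\kappa}.
$$
Hence, for any non-negative function $g$ tending to zero, $P(a^\circ(p))>p^{g(p)}$ for almost
all $p\in\cP$.
\end{thm}

The prime factors of size $x^{o(1)}$ can be described completely. They follow a model of
Kubilius type.

\begin{thm}\label{thmM}
There are constants $\ell_0$ and $c>0$ for which the following holds. Let $\ell_0<y\le x$ and
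$u=\log x/\log y$, and let $E_y$ be the product of the primes in $(\ell_0,y]$. Then
$$
\sum_{d\mid E_y}\Bigg|\frac{\#\{p\in\cP(x):\ \gcd(a(p),E_y)=d\}}{\#\cP(x)}
-\prod_{\ell\mid d}\delta(\ell)\prod_{\ell\mid E_y/d}(1-\delta(\ell))\Bigg|
\ \ll\ e^{-cu}+x^{-c}.
$$
\end{thm}

\begin{cor}\label{corEK}
For large $x$ and uniformly in $t\in\mathbb{R}$, the proportion of $p\in\cP(x)$ with
$a(p)\neq0$ and $\omega(a(p))\le\kappa\log\log x+t\sqrt{\kappa\log\log x}$ is
$$
\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-v^2/2}\,dv
+O\Big(\frac{\log\log\log x}{\sqrt{\log\log x}}\Big).
$$
\end{cor}

The last result is an analogue, for Frobenius elements, of the finiteness of the saturation
number in the affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS}.

\begin{thm}\label{thmA}
There is an $R$ such that, for large $x$,
$$
\#\{p\in\cP(x):\ a(p)\ne0,\ \Omega(a(p))\le R\}\ \gg\ \frac{x}{(\log x)^{\kappa+1}}.
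$$
The number of $p\in\cP(x)$ for which $|a(p)|$ is prime is $O(x/(\log x)^{\kappa+1})$.
\end{thm}

\begin{rmk}
All these results use Theorem~\ref{qrh} below, which is at present a preprint. A reader who
prefers not to rely on it may read them as consequences of GRH. As far as we know, they are
new in this generality even under GRH. They concern almost all primes. We do not prove that
$P(a_f(p))\to\infty$ along all primes when $k\ge4$, and that question remains open.
\end{rmk}

\begin{rmk}
For the newform $f$ above, the image of Galois modulo a large $\ell$ contains
${\rm SL}_2(\F_\ell)$ \cite{Ri}. So $\delta(\ell)=1/\ell+O(\ell^{-2})$ and $\kappa=1$ on every
class, and we recover \eqref{bgn} and the theorem of \cite{MM2} without GRH. We claim no
novelty for this case, where it is enough to insert Theorem~\ref{qrh} into the known arguments.
\end{rmk}

\begin{rmk}
The idea behind Theorem~\ref{thmK} is as follows. We construct a bounded integer
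$\nu(p,\ell)$ which can be read in two ways. For fixed $\ell$, it depends only on the image of
$\sigma_p$ modulo $\ell$, and its mean over $p$ is close to $\ell\delta(\ell)$. For fixed $p$,
it counts the fixed points of $\sigma_\ell$ on a finite Galois set, so its mean over $\ell$ is
an integer. With a power saving in the Chebotarev theorem, there is a range of $p$ and $\ell$
in which both means can be evaluated, and we compare them.

The use of the torus attached to one Frobenius element to pass between different $\ell$ is due
to Serre \cite{SeR} and to Larsen and Pink \cite{LP}. The deduction of the other results from
Theorem~\ref{thmK} follows classical lines (see \cite[Chapter 3]{El}).
\end{rmk}

\section{Preliminaries}

\subsection{A zero-free half-plane and the Chebotarev density theorem}

The following is contained in the main theorem of \cite{Liu}. Any fixed half-plane would
serve, at the cost of changing some exponents.

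\begin{thm}\label{qrh}
For every number field $K$, the function $\zeta_K(s)$ has no zero with $\Re(s)>7/8$.
\end{thm}

\begin{lem}\label{cheb}
Let $K/\Q$ be a Galois extension of degree $D$, unramified outside an integer $Q\ge1$. Let
$\phi$ be a class function on $\Gal(K/\Q)$ with $|\phi|\le1$ and mean value $\bar\phi$. For
$x\ge2$ we have, with an absolute constant,
$$
\sum_{p\le x,\ p\nmid Q}\phi(\sigma_p)=\bar\phi\,\Li(x)+O\big(x^{9/10}D^2\log(2DQ)\big).
$$
\end{lem}

\begin{proof}
In the proof of \cite[Theorem 1.1]{LO}, GRH serves only to bound the terms of the explicit
formula, which is a sum over the non-trivial zeros $\varrho$ of $\zeta_K$. By
Theorem~\ref{qrh} and the functional equation, $1/8\le\Re(\varrho)\le7/8$. The same proof
therefore counts the primes in each conjugacy class with error
$O(x^{9/10}(\log|d_K|+D))$. There are at most $D$ classes, and $\log|d_K|\le D\log(DQ)$ by
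\cite[Proposition 6]{Se81}.
\end{proof}

\subsection{Images of Galois representations modulo $\ell$}

Let $\D=\mathbb{G}_m^n$ be the diagonal torus of $\GL_n$, with coordinates $z_1,\dots,z_n$. A
subtorus of $\D$ corresponds to a saturated sublattice of $\Z^n$, so it makes sense over every
field. Let $\cT$ be a finite set of such subtori. We say that a torus in $\GL_n$ over
$\Fb_\ell$ has \emph{type in $\cT$} if it is conjugate to a member of $\cT$. We write
$\bar\rho_\ell$ for the semisimplified reduction of $\rho_\ell$, and $\G_L=\Gal(\Qb/L)$.

\begin{thm}[Serre, Hui]\label{env}
Let $(\rho_\ell)$ be a geometric system of degree $n$. There are a finite Galois extension
$L/\Q$, integers $\ell_0$ and $I$, a finite set $\cT$ of subtori of $\D$, and for each
$\ell>\ell_0$ a connected reductive subgroup $\bG_\ell$ of $\GL_n$ over $\F_\ell$, such that:
\begin{enumerate}
\item[(a)] $\bar\rho_\ell(\G_L)$ is a subgroup of $\bG_\ell(\F_\ell)$ of index at most $I$;
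\item[(b)] the maximal tori of $\bG_\ell$ have type in $\cT$;
\item[(c)] the image of $\G_L$ in $\prod_\ell\GL_n(\Q_\ell)$ is the direct product of its
projection to $\prod_{\ell\le\ell_0}\GL_n(\Q_\ell)$ and of the groups $\rho_\ell(\G_L)$,
$\ell>\ell_0$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are Hui's theorem on algebraic envelopes, which builds on work of Nori and
Serre; see \cite[Section 2]{Hui1} and, for general systems, \cite[Section 2]{Hui2}. Its
hypotheses, bounded tame inertia weights and potential semistability, hold for $H^*(W)$ and
pass to duals and subquotients. By Serre's independence theorem
\cite[Th\'eor\`eme 1 and Section 3]{Se13}, over some number field the image is the full
product of its projections. An open subgroup of such a product contains all but finitely many
factors. So one field $L$ serves for (a), (b) and (c), and $\ell_0$ may be increased at will.

\subsection{Prerequisites from algebraic groups}

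Let $\bG\subseteq\GL_n$ be a connected reductive group over $\F_\ell$. We call a subvariety
\emph{rational} if it is defined over $\F_\ell$. We need three standard facts.
\begin{enumerate}
\item[(G1)] The number of unipotent elements of $\bG(\F_\ell)$ and the number of rational
maximal tori of $\bG$ both equal $\ell^{\dim\bG-{\rm rank}\,\bG}$ (Steinberg; see
\cite[Theorems 3.4.1 and 6.6.1]{Ca}).
\item[(G2)] Let $s\in\GL_n(\F_\ell)$ be semisimple and normalize $\bG$, and let $\bC_s$ be the
identity component of its centralizer in $\bG$. Then $\bC_s$ is reductive, contains every
unipotent element of $\bG$ commuting with $s$, and has as Lie algebra the fixed space of
${\rm Ad}\,s$ in ${\rm Lie}\,\bG$. Each maximal torus of $\bC_s$ is the identity component of
the fixed group of $s$ in some $s$-stable maximal torus of $\bG$ (see
\cite[Th\'eor\`eme 1.8]{DM} and \cite[9.1]{Bo}).
\item[(G3)] A connected linear algebraic group $\bH$ over $\F_\ell$ has at most
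$(\ell+1)^{\dim\bH}$ rational points \cite[Lemma 3.5]{No}.
\end{enumerate}

A rational torus $T$ with type in $\cT$ is a geometrically irreducible variety of bounded
degree. Hence B\'ezout's theorem and the Lang--Weil estimate \cite{LW} give the next lemma.

\begin{lem}\label{lw}
Let $T\subseteq\GL_n$ be a rational torus with type in $\cT$. Let $J$ be a polynomial over
$\Fb_\ell$ in the matrix entries, not identically zero on $T$. Then the proportion of
$t\in T(\F_\ell)$ with $J(t)=0$ is $O(1/\ell)$. If $J$ has coefficients in $\F_\ell$, the
proportion is $\nu/\ell+O(\ell^{-3/2})$, where $\nu$ is the number of geometric components of
$\{t\in T: J(t)=0\}$ which are rational. The constants depend only on $n$, $\cT$ and $\deg J$.
\end{lem}

For each $\ell$ we fix a place $\lambda$ of $\Qb$ above $\ell$. We shall use the following
familiar fact. Given finitely many closed subvarieties of $\D$ over $\Qb$, for all large $\ell$
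reduction modulo $\lambda$ respects their inclusions and intersections, and induces a
dimension-preserving bijection on the irreducible components of each.

\subsection{The fundamental lemma of sieve theory}

We use it in the following form (see \cite[Section 6.5]{FI}).

\begin{lem}\label{fl}
Let $\mathcal{A}$ be a finite sequence of integers, let $E$ be a product of distinct primes
$\le z$, and let $X\ge0$. Let $\delta$ be multiplicative on the divisors of $E$, with
$0\le\delta(\ell)\le\min(1/2,K/\ell)$. For $d\mid E$, write $\delta(d)X+r_d$ for the number
of terms of $\mathcal{A}$ divisible by $d$. If $s\ge s_0(K)$, the number of terms coprime to
$E$ is
$$
X\prod_{\ell\mid E}(1-\delta(\ell))\,\big(1+O_K(e^{-s})\big)
+O\Big(\sum_{d\mid E,\ d\le z^s}|r_d|\Big).
$$
\end{lem}

\section{Frobenius eigenvalues modulo primes}

\subsection{Notation}

Fix a Frobenius sequence $a$. Let $(\rho_\ell)$ be the direct sum of the cyclotomic character
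and of the systems defining $a$. It is a geometric system of some degree $n$, and we take
$\rho_\ell$ and $\bar\rho_\ell$ to be block diagonal. Let $\fS$ be the group of permutations
of $z_1,\dots,z_n$ which preserve each block. An \emph{eigenvalue vector} of an invertible
block diagonal matrix is a point of $\D$ listing its eigenvalues block by block. It is
determined up to $\fS$. For $J\in\Z[z_1,\dots,z_n]^{\fS}$, we write $J(g)$ for the value of
$J$ at an eigenvalue vector of $g$. This is a polynomial in the entries of $g$.

Let $\alpha_p\in\D(\Qb)$ list the roots of the Frobenius polynomials in the same way, with
first coordinate $p$. Then
$$
a(p)=F(\alpha_p)\quad\text{for some } F\in\Z[z_1,\dots,z_n]^{\fS}.
$$
After enlarging $N$, Deligne's theorem \cite{De2} shows that the coordinates of $\alpha_p$ are
algebraic integers of absolute value $p^{O(1)}$ which divide a fixed power of $p$.

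Let $L,\ell_0,I,\cT,\bG_\ell$ be given by Theorem~\ref{env}. We may assume that $\cT$ is
stable under all permutations of the coordinates. We shall increase $\ell_0$ several times,
starting with $\ell_0\ge\max(I,[L:\Q])$. Unless stated otherwise, $\ell>\ell_0$. Put
$$
M=I!,\qquad \Gamma_\ell=\bar\rho_\ell(\G_L).
$$
By Theorem~\ref{env}(a), $\Gamma_\ell$ contains the $M$-th power of every element of
$\bG_\ell(\F_\ell)$. In particular it contains every unipotent element of $\bG_\ell(\F_\ell)$.

Fix a conjugacy class $C$ and an element $\sigma\in\G$ with $\sigma|_L\in C$. Put
$$
\Lambda_\ell=\bar\rho_\ell(\sigma)\,\Gamma_\ell,\qquad X=\frac{|C|}{[L:\Q]}\,\Li(x),\qquad
B=2n^2+1,\qquad\vartheta=\frac1{20(B+1)}.
$$
By the Chebotarev theorem, the eigenvalue vectors of the elements of $\Lambda_\ell$ are exactly
the reductions of the points $w\alpha_p$, with $w\in\fS$ and $p\in\cP\setminus\{\ell\}$.

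\begin{lem}\label{joint}
Let $d$ be a product of distinct primes greater than $\ell_0$. For each $\ell\mid d$, let
$\phi_\ell$ be a function on block diagonal matrices over $\F_\ell$ which depends only on the
eigenvalue vector, with $|\phi_\ell|\le1$ and mean $\bar\phi_\ell$ on $\Lambda_\ell$. Then
$$
\sum_{p\in\cP(x),\ p\nmid d}\ \prod_{\ell\mid d}\phi_\ell(\bar\rho_\ell(\sigma_p))
=X\prod_{\ell\mid d}\bar\phi_\ell+O(d^Bx^{9/10}).
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{cheb} to the compositum of $L$ and the fields cut out by the
$\bar\rho_\ell$, $\ell\mid d$. It has degree $O(d^{n^2})$ and is unramified outside $dN$. By
Theorem~\ref{env}(c), the coset $\sigma\G_L$ is equidistributed in
$\prod_{\ell\mid d}\Lambda_\ell$. The other cosets above $C$ are conjugate to it, and so
contribute equally.
\end{proof}

In particular, $\delta(\ell)$ is the proportion of $g\in\Lambda_\ell$ with $F(g)=0$. Extending
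$\delta$ multiplicatively, we have for such $d$
\begin{equation}\label{level}
\#\{p\in\cP(x):\ d\mid a(p)\}=\delta(d)X+O(d^Bx^{9/10}).
\end{equation}

\subsection{Tori in the coset $\Lambda_\ell$}

\begin{lem}\label{normal}
For large $\ell$, the group $\bG_\ell$ is block diagonal and is normalized by
$\bar\rho_\ell(\G)$.
\end{lem}

\begin{proof}
Choose $b\ge1$ such that each member of $\cT$ is the common kernel of some characters
$z_1^{b_1}\cdots z_n^{b_n}$ with all $|b_i|\le b$. Let $T$ be a rational maximal torus of
$\bG_\ell$, and diagonalize it over $\Fb_\ell$. Call $t\in T(\F_\ell)$ \emph{generic} if every
character with all $|b_i|\le b$ which is trivial at $t$ is trivial on $T$. The characters
$z_i/z_j$ show that every element of $T$ is then a polynomial in $t$. By Lemma~\ref{lw}, for
all but a proportion $O(1/\ell)$ of $t\in T(\F_\ell)$, both $t$ and $t^M$ are generic. So
there is a generic $t$ in $T\cap\Gamma_\ell$. It follows that $T$ is block diagonal.

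Let $\gamma\in\bar\rho_\ell(\G)$. Since $\gamma$ normalizes $\Gamma_\ell$, the semisimple
element $t$ lies in a maximal torus $T'$ of $\gamma\bG_\ell\gamma^{-1}$. In a basis in which
$T'$ is a member of $\cT$, the element $t$ is diagonal, and hence so is $T$. The characters
defining $T'$ are trivial at $t$, hence on $T$. Thus $T\subseteq\gamma\bG_\ell\gamma^{-1}$.

It remains to show that $\bG_\ell$ equals the connected group $\bH$ generated by its rational
maximal tori. A torus containing a generic element of $T$ commutes with $T$, so a generic
element lies in only one maximal torus. By (G1), $|\bH(\F_\ell)|\ge\frac12\ell^{\dim\bG_\ell}$
for large $\ell$. Now (G3) gives $\bH=\bG_\ell$.
\end{proof}

So (G2) applies to $\bG_\ell$ and to any semisimple $s\in\Lambda_\ell$. By a \emph{pair}
$(s,T)$ we mean a semisimple $s\in\Lambda_\ell$ together with a rational maximal torus $T$ of
$\bC_s$. An element normalizing a torus permutes its weight spaces. So (G2) shows that $T$ is
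conjugate to the identity component of the fixed group of a coordinate permutation on a member
of $\cT$. These subtori form a finite set $\cT'$ which does not depend on $\ell$.

Let $Y_\ell\subseteq\D(\Fb_\ell)$ be the set of all eigenvalue vectors of elements of
$\bar\rho_\ell(\sigma)\bG_\ell(\Fb_\ell)$.

\begin{lem}\label{pairs}
Let $\ell$ be large.
\begin{enumerate}
\item[(a)] For every pair $(s,T)$, the set of eigenvalue vectors of elements of
$sT(\Fb_\ell)$ is $Y_\ell$.
\item[(b)] If $\phi$ depends only on the eigenvalue vector, its mean on $\Lambda_\ell$ equals
the mean of $\phi(s)$ over all pairs $(s,T)$. It also equals the mean over all pairs of
$$
\frac1{|T(\F_\ell)|}\sum_{t\in T(\F_\ell)}\phi(st^M).
$$
\item[(c)] If $J\in\Z[z_1,\dots,z_n]^{\fS}$ does not vanish identically on $Y_\ell$, the
proportion of $g\in\Lambda_\ell$ with $J(g)=0$ is $O(1/\ell)$, uniformly for $J$ of bounded
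degree.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $Y'$ of eigenvalue vectors of $sT$ is a finite union of translates of tori, so it
is closed. As $\D\to\D/\fS$ is finite, the elements of $s\bG_\ell$ with eigenvalue vectors in
$Y'$ form a closed set, which is stable under conjugation by $\bG_\ell$. This set contains
$s\bC_s$, because the conjugates of $T$ are dense in the reductive group $\bC_s$. The map
$$
\bG_\ell\times\bC_s\to s\bG_\ell,\qquad(g,c)\mapsto g\,sc\,g^{-1},
$$
has differential $(\xi,\zeta)\mapsto({\rm Ad}\,s^{-1}-1)\xi+\zeta$ at $(1,1)$. This is onto, by
(G2) and the semisimplicity of ${\rm Ad}\,s$. So the map is dominant, and the closed set is all
of $s\bG_\ell$.

(b) Let $g=su$ be the Jordan decomposition of $g\in\Lambda_\ell$. Then $u$ is a power of $g$ of
$\ell$-power order, and $\ell>[L:\Q]$. So $u\in\Gamma_\ell$ and $s\in\Lambda_\ell$. By (G2),
$u\in\bC_s(\F_\ell)$. Conversely, $su\in\Lambda_\ell$ for every unipotent $u\in\bC_s(\F_\ell)$.
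By (G1) applied to $\bC_s$, the number of $g\in\Lambda_\ell$ with semisimple part $s$ is
therefore the number of pairs $(s,T)$. This proves the first claim.

If $(s,T)$ is a pair and $t\in T(\F_\ell)$, then $st^M$ is a semisimple element of
$\Lambda_\ell$. A torus containing $T$ commutes with $st^M$ if and only if it commutes with
$s$, so $(st^M,T)$ is a pair. Thus, for fixed $T$ and $t$, multiplication by $t^M$ permutes
those $s$ for which $(s,T)$ is a pair. The second claim follows.

(c) By (a), the function $t\mapsto J(st^M)$ is not identically zero on $T$. Apply (b) and
Lemma~\ref{lw}.
\end{proof}

\subsection{The variety of eigenvalues}

Let $Y\subseteq\D$ be the Zariski closure of the set of all $w\alpha_p$ with $w\in\fS$ and
$p\in\cP$. It is defined over $\Q$ and stable under $\fS$. From now on, components are
geometric irreducible components.

\begin{lem}\label{Y}
For large $\ell$, the reduction of $Y$ modulo $\lambda$ is $Y_\ell$. The components of $Y$ are
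translates of subtori of $\D$, and $\fS$ permutes them transitively.
\end{lem}

\begin{proof}
Fix polynomials $J_1,\dots,J_m$ over $\Z$ defining $Y$. Take a pair $(s,T)$ and diagonalize $s$
and $T$ together, block by block. For $t\in T(\F_\ell)$ we have $st^M\in\Lambda_\ell$, so each
$J_i$ vanishes at the diagonal of $st^M$. By Lemma~\ref{lw}, if $\ell$ is large, this holds for
all $t\in T(\Fb_\ell)$. By Lemma~\ref{pairs}(a), $Y_\ell$ lies in the reduction of $Y$.

For the converse, note that $Y_\ell$ is a union of at most $n!$ translates of members of
$\cT'$. So it is cut out in $\D$ by polynomials of degree at most some $b'$ independent of
$\ell$. Choose a finite set $\mathcal{F}$ of points $w\alpha_p$ such that every polynomial over
$\Qb$ of degree at most $b'$ which vanishes on $\mathcal{F}$ vanishes on $Y$. For large $\ell$,
the matrix evaluating these polynomials on $\mathcal{F}$ keeps its rank modulo $\lambda$. Hence
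every polynomial over $\Fb_\ell$ of degree at most $b'$ which vanishes on the reduction of
$\mathcal{F}$ vanishes on the reduction of $Y$. The reduction of $\mathcal{F}$ lies in
$Y_\ell$, so that of $Y$ does too.

By Lemma~\ref{pairs}(a), $\fS$ is transitive on the components of $Y_\ell$, and hence on those
of $Y$. Let $Z$ be a component of $Y$ and let $\alpha\in Z(\Qb)$. There is a single
$\T\in\cT'$ such that $Z$ and $\alpha\T$ have the same reduction for infinitely many $\ell$.
Therefore $Z=\alpha\T$.
\end{proof}

Call a point $\alpha$ of $Y$, or of $Y_\ell$, \emph{regular} if it lies on only one component
$Z$, and two coordinates agree at $\alpha$ only when they agree on all of $Z$. The other points
of $Y$ form a closed subset of smaller dimension, stable under $\fS$ and $\G$. Fix
$\Delta\in\Z[z_1,\dots,z_n]^{\fS}$ which vanishes on this subset but not on $Y$. For large
$\ell$, the polynomial $\Delta$ does not vanish identically on $Y_\ell$, and every point of
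$Y_\ell$ with $\Delta\ne0$ is regular.

Put $\Delta_p=\Delta(\alpha_p)$. This is an integer of size $p^{O(1)}$. By
Lemmas~\ref{joint} and \ref{pairs}(c), the primes $p\in\cP$ with $\ell\mid\Delta_p$ have
density $O(1/\ell)$. Hence $\Delta_p\ne0$ for almost all $p\in\cP$.

\section{The sieve dimension of a Frobenius sequence}

In this section and the next, except in the proof of Theorem~\ref{thmV}, we assume that $a$ is
not monomial on $C$. In particular $a$ takes two different values on $\cP$. So $F$ is not
constant on $Y$, nor on $Y_\ell$ for large $\ell$. By Lemma~\ref{pairs}(c),
$\delta(\ell)\ll1/\ell$.

\subsection{A finite Galois set attached to a prime}

Let $K$ be $\Q$ or $\F_\ell$. Let $\alpha$ be a regular $\overline K$-point of $Y$ or of
$Y_\ell$ respectively, whose $\fS$-orbit is Galois stable. Write $\alpha\T_\alpha$ for the
component through $\alpha$, where $\T_\alpha$ is a subtorus of $\D$. Let $\Pi(\alpha)$ be the
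set of components of
$$
H_\alpha=\{t\in\T_\alpha:\ F(\alpha t^M)=0\}.
$$
For $\tau\in\Gal(\overline K/K)$, choose $w\in\fS$ with $w\tau(\alpha)=\alpha$, and put
$\tau*t=w\tau(t)$. The map $w\tau$ fixes $\alpha$, so it preserves the component through
$\alpha$. Hence it preserves $\T_\alpha$ and $H_\alpha$. By regularity, a permutation fixing
$\alpha$ acts trivially on $\T_\alpha$. So $\tau*t$ does not depend on the choice of $w$, and
we obtain a continuous action of $\Gal(\overline K/K)$ on the finite set $\Pi(\alpha)$.

Let $g$ be a block diagonal matrix over $\F_\ell$ with eigenvalue vector $\alpha$. If
$\alpha\in Y_\ell$ and $\Delta(g)\ne0$, let $\nu_\ell(g)$ be the number of fixed points of the
Frobenius of $\F_\ell$ on $\Pi(\alpha)$. Otherwise put $\nu_\ell(g)=0$. Replacing $\alpha$ by
$w\alpha$ does not change $\nu_\ell(g)$. By B\'ezout's theorem, $|\Pi(\alpha)|$ and
$\nu_\ell(g)$ are bounded independently of $\alpha$, $g$ and $\ell$. Let $m_\ell$ be the mean of
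$\nu_\ell$ on $\Lambda_\ell$.

\begin{lem}\label{local}
We have $\ell\,\delta(\ell)=m_\ell+O(\ell^{-1/2})$.
\end{lem}

\begin{proof}
For a pair $(s,T)$, let $\nu(s,T)$ be the number of rational components of
$\{t\in T:F(st^M)=0\}$. It is bounded. By Lemmas~\ref{pairs} and \ref{lw}, $\ell\delta(\ell)$
is the mean of $\nu(s,T)$ over all pairs, up to $O(\ell^{-1/2})$. By Lemma~\ref{pairs}, the
pairs with $\Delta(s)=0$ form a proportion $O(1/\ell)$, and the mean of $\nu_\ell(s)$ over all
pairs is $m_\ell$. So it suffices to show that $\nu(s,T)=\nu_\ell(s)$ when $\Delta(s)\ne0$.

Diagonalize $s$ and $T$ together, and let $\alpha=(\alpha_i)$ be the diagonal of $s$. By
Lemma~\ref{pairs}(a), this identifies $T$ with $\T_\alpha$. As $\alpha$ is regular, every
element of $T(\Fb_\ell)$ has the form $h(s)$ with $h\in\Fb_\ell[U]$, and it corresponds to
$t=(h(\alpha_i))_i$. Its conjugate under $\tau$ is $h^\tau(s)$. If $w\tau(\alpha)=\alpha$, this
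conjugate corresponds to $(h^\tau(\alpha_i))_i=w\tau(t)=\tau*t$. So the identification respects
the Galois actions, which proves the claim.
\end{proof}

For $p\in\cP$, put $\nu(p,\ell)=\nu_\ell(\bar\rho_\ell(\sigma_p))$ if $\ell\ne p$, and
$\nu(p,p)=0$. If $\Delta_p\ne0$, let $\kappa_p$ be the number of orbits of $\G$ on
$\Pi(\alpha_p)$. If $\Delta_p=0$, put $\kappa_p=0$.

\begin{lem}\label{recip}
If $\ell_0$ is large enough, then uniformly for $p\in\cP$ and $y\ge2$,
$$
\sum_{\ell_0<\ell\le y}\nu(p,\ell)=\kappa_p\,\Li(y)+O(y^{9/10}\log p).
$$
\end{lem}

\begin{proof}
If $\Delta_p=0$, every term vanishes. So assume $\Delta_p\ne0$.

Let $\widetilde Z$ run over the components of $\{z\in\D:z^M\in Y\}$. The varieties
$\{z\in\widetilde Z:F(z^M)=0\}$ are finite in number and do not depend on $p$. Choose $\ell_0$
so that, for $\ell>\ell_0$, reduction is a bijection on the components of each of them.

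Take $\beta\in\D(\Qb)$ with $\beta^M=\alpha_p$. Then $\beta\T_{\alpha_p}$ is one of the
$\widetilde Z$, and multiplication by $\beta$ carries $H_{\alpha_p}$ to the corresponding
variety. Let $\ell>\ell_0$ and $\ell\nmid p\Delta_p$. The coordinates of $\beta$ are units at
$\lambda$, the reduction $\bar\alpha_p$ is regular, and $\T_{\bar\alpha_p}$ is the reduction of
$\T_{\alpha_p}$. Hence reduction is a bijection
$$
\Pi(\alpha_p)\longrightarrow\Pi(\bar\alpha_p).
$$
By the definition of the actions, it commutes with the decomposition group at $\lambda$. So
inertia at $\lambda$ acts trivially on $\Pi(\alpha_p)$, and $\nu(p,\ell)$ is the number of fixed
points of $\sigma_\ell$ on $\Pi(\alpha_p)$.

The action of $\G$ on $\Pi(\alpha_p)$ thus factors through a field of bounded degree which is
unramified outside $Q=\ell_0!\,p\,|\Delta_p|$, and $\log Q\ll\log p$. For $\ell\mid p\Delta_p$
we have $\nu(p,\ell)=0$. The mean number of fixed points in a finite group action is the
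number of orbits, so Lemma~\ref{cheb} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmK}}

Let $y$ be large, and put
$$
x=y^{1/\vartheta},\qquad \mu(y)=\frac1{\Li(y)}\sum_{\ell_0<\ell\le y}m_\ell .
$$
The function $\nu_\ell-m_\ell$ is bounded and has mean zero on $\Lambda_\ell$. Expanding the
square and applying Lemma~\ref{joint} to the terms with two different primes, we get
$$
\sum_{p\in\cP(x)}\Big(\sum_{\ell_0<\ell\le y}\big(\nu(p,\ell)-m_\ell\big)\Big)^2
\ \ll\ Xy+y^{2B+2}x^{9/10}\ =\ Xy+x\ \ll\ Xy .
$$
By Lemma~\ref{recip}, the inner sum is $(\kappa_p-\mu(y))\Li(y)+O(y^{9/10}\log y)$. Therefore
\begin{equation}\label{var}
\sum_{p\in\cP(x)}(\kappa_p-\mu(y))^2\ \ll\ X\,\frac{y^{9/5}(\log y)^2}{\Li(y)^2}
\ \ll\ Xy^{-1/6}.
\end{equation}
Now $\#\cP(x)\sim X$, and each $\kappa_p$ is a non-negative integer. So $\mu(y)$ lies within
$O(y^{-1/12})$ of a non-negative integer. Since the $m_\ell$ are bounded,
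$\mu(y')-\mu(y)\to0$ as $y\to\infty$ with $|y'-y|\le1$. The nearest integer to $\mu(y)$ is
therefore eventually a constant $\kappa\ge0$, and $\mu(y)=\kappa+O(y^{-1/12})$. By
Lemma~\ref{local},
$$
\sum_{\ell\le y}\ell\,\delta(\ell)=\mu(y)\Li(y)+O(y^{1/2})=\kappa\,\Li(y)+O(y^{11/12}).
$$
Also, \eqref{var} shows that $\kappa_p=\kappa$ for almost all $p\in\cP$.

It remains to exclude $\kappa=0$. In that case $H_{\alpha_p}$ is empty for some $p$ with
$\Delta_p\ne0$. So $F$ has no zero on one component of $Y$, and by Lemma~\ref{Y} it has no zero
on $Y$. The Nullstellensatz gives $F_1\in\Z[z_1,\dots,z_n]$ and integers $A\ne0$, $e\ge0$ with
$$
FF_1=A(z_1\cdots z_n)^e\quad\text{on } Y.
$$
Evaluating at $\alpha_p$, we see that $a(p)$ divides $A$ times a fixed power of $p$. So
$a(p)=cp^j$ with $(c,j)$ in a finite set. Recall that the first coordinate of $\alpha_p$ is $p$.
It follows that a finite product of $\fS$-invariant polynomials $F-cz_1^j$ vanishes on $Y$. One
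factor vanishes on a component of $Y$, and hence on all of $Y$. Then $a$ is monomial on $C$,
which we have excluded. Thus $\kappa\ge1$. \qed

\section{Prime factors of a Frobenius sequence}

We increase $\ell_0$ so that $\delta(\ell)\le1/2$ for $\ell>\ell_0$ and $\cP(\ell_0)$ is not
empty. By Theorem~\ref{thmK} and partial summation, for $\ell_0\le y\le z$,
\begin{equation}\label{mert}
\sum_{\ell\le y}\delta(\ell)=\kappa\log\log y+O(1),\qquad
\prod_{y<\ell\le z}(1-\delta(\ell))\asymp\Big(\frac{\log y}{\log z}\Big)^\kappa .
\end{equation}

\begin{lem}\label{value}
Uniformly in $b\in\Z$, we have $\#\{p\in\cP(x):a(p)=b\}\ll x^{1-\vartheta}$.
\end{lem}

\begin{proof}
Let $x$ be large and take a prime $\ell\in[x^\vartheta/2,x^\vartheta]$. As $F$ is not constant
on $Y_\ell$, Lemma~\ref{pairs}(c) applies to $F-b$. By Lemma~\ref{joint}, the number of
$p\in\cP(x)$ with $a(p)\equiv b\pmod\ell$ is $\ll X/\ell+\ell^Bx^{9/10}\ll x^{1-\vartheta}$.
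\end{proof}

\begin{lem}\label{sift}
There is an $\eta\in(0,\vartheta/2)$ such that, for large $x$ and $\ell_0\le y\le x^\eta$,
$$
\#\{p\in\cP(x):\ \ell\nmid a(p)\text{ for all }\ell\in(y,x^\eta]\}
\ \asymp\ \pi(x)\Big(\frac{\log y}{\log x}\Big)^\kappa .
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{fl} with $z=x^\eta$ and $s=\vartheta/\eta$. Take $\eta$ so small that
$s\ge s_0$ and the factor $1+O(e^{-s})$ lies between $1/2$ and $3/2$. By \eqref{level}, the
remainder is $\ll x^{(B+1)\vartheta+9/10}=x^{19/20}$. The main term is given by \eqref{mert}.
\end{proof}

\subsection{Proof of Theorem \ref{thmP}}

We may assume that $x$ is large and $\ell_0\le y\le x^\eta$. Suppose that
$P(a^\circ(p))\le y$. Then $a(p)=0$, or $p\le x^\eta$, or $a(p)$ has no prime factor in
$(y,x^\eta]$. Lemmas~\ref{value} and \ref{sift} give the stated bound.

Let $0<\epsilon<1$. We have $g(p)\le\epsilon$ for large $p$. Taking $y=x^\epsilon$, we see that
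the primes with $P(a^\circ(p))\le p^{g(p)}$ have upper density $O(\epsilon^\kappa)$ in $\cP$.
As $\epsilon$ is arbitrary, their density is zero. \qed

\subsection{Proofs of Theorem \ref{thmM} and Corollary \ref{corEK}}

Put $D=x^{\vartheta/2}$ and $s=\vartheta u/2$, so that $D=y^s$. We may assume that $s$ and $x$
are large, since the sum to be estimated is at most $2$. For $d\mid E_y$, let $\mathbb{P}(d)$
be the product of densities in the statement, and let $N(d)$ be the number of $p\in\cP(x)$ with
$\gcd(a(p),E_y)=d$.

For $d\le D$, apply Lemma~\ref{fl} to those $a(p)$ which are divisible by $d$, with $E=E_y/d$.
By \eqref{level},
$$
N(d)=X\,\mathbb{P}(d)\big(1+O(e^{-s})\big)+O\big(d^BD^{B+1}x^{9/10}\big).
$$
Hence $\sum_{d\le D}|N(d)-X\mathbb{P}(d)|\ll Xe^{-s}+x^{19/20}$. For the larger $d$, Rankin's
trick and the bound $\delta(\ell)\ll1/\ell$ give
$$
\sum_{d>D}\mathbb{P}(d)\ \le\ D^{-1/\log y}\prod_{\ell\mid E_y}
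\Big(1+\delta(\ell)\big(\ell^{1/\log y}-1\big)\Big)\ \ll\ e^{-s}.
$$
Finally, $\sum_d\mathbb{P}(d)=1$ and $\sum_dN(d)=\#\cP(x)=X+O(x^{9/10})$. By subtraction,
$\sum_{d>D}N(d)\ll Xe^{-s}+x^{19/20}$. These bounds prove Theorem~\ref{thmM}.

For the corollary, take $u=c^{-1}\log\log\log x$. By Lemma~\ref{value} we may ignore the primes
with $a(p)=0$. For the others $|a(p)|\le x^{O(1)}$, so
$$
\omega(a(p))=\omega\big(\gcd(a(p),E_y)\big)+O(u).
$$
By Theorem~\ref{thmM}, the law of $\omega(\gcd(a(p),E_y))$ is within $O(1/\log\log x)$, in total
variation, of the law of a sum of independent Bernoulli variables with parameters
$\delta(\ell)$, $\ell\mid E_y$. By \eqref{mert}, the mean and the variance of that sum are both
$\kappa\log\log x+O(\log u)$. The Berry--Esseen inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thmA}}

If $|a(p)|$ is prime, then either $|a(p)|\le x^\eta$ or $a(p)$ has no prime factor in
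$(\ell_0,x^\eta]$. By Lemma~\ref{value}, the first case occurs $O(x^{1-\vartheta/2})$ times. By
Lemma~\ref{sift}, the second occurs $O(x/(\log x)^{\kappa+1})$ times.

For the lower bound we must also control the primes $\ell\le\ell_0$. Choose $p_1\in\cP$ with
$p_1>\ell_0$ and $a(p_1)\ne0$, and put
$$
q=\prod_{\ell\le\ell_0}\ell^{\,1+{\rm ord}_\ell a(p_1)},\qquad
\cP'=\{p\in\cP:\ p>\ell_0,\ a(p)\equiv a(p_1)\!\!\pmod q\}.
$$
The congruence is an open and closed, conjugation invariant condition on
$(\rho_\ell(\sigma_p))_{\ell\le\ell_0}$. Since $p_1$ satisfies it, it holds on a proportion
$c'>0$ of the coset $\sigma\G_L$. By Theorem~\ref{env}(c), it is independent on this coset of
the $\bar\rho_\ell$ with $\ell>\ell_0$. Hence the proof of Lemma~\ref{joint} gives
\eqref{level} for $\cP'$, with $c'X$ in place of $X$, and Lemma~\ref{sift} holds for $\cP'$.

So there are $\gg x/(\log x)^{\kappa+1}$ primes $p\le x$ in $\cP'$ for which no prime in
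$(\ell_0,x^\eta]$ divides $a(p)$. For these, $a(p)\ne0$, and the primes $\ell\le\ell_0$ divide
$a(p)$ and $a(p_1)$ to the same powers. As $|a(p)|\le x^{O(1)}$, the remaining prime factors
number $O(1/\eta)$, counted with multiplicity. \qed

\subsection{Proof of Theorem \ref{thmV}}

By the trace formula, $N_V(p)$ is the Frobenius sequence given by the duals of the
$H^i(V_{\Qb},\Q_\ell)$ and by $F=\sum_{m\ge2}\pm z_m$. Here the sign is $(-1)^i$ on the block of
$H^i$. By Theorems~\ref{thmP} and \ref{thmA} and Corollary~\ref{corEK}, it suffices to show that
$N_V$ is not monomial on any class $C$.

Suppose that it is. Since $N_V(p)\sim p^{\dim V}$, we then have $F=z_1^{\dim V}$ on $Y$. Let
$\alpha\T$ be a component of $Y$. By Lemma~\ref{Y}, it contains a point of $\fS\alpha_p$ for
every $p\in\cP$. At such a point $z_1=p$, and each coordinate in the block of $H^i$ has absolute
value $p^{i/2}$. So $z_1$ and all coordinates in the blocks with $i\ge1$ are non-trivial
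characters of $\T$. The block of $H^0$ consists of one coordinate, which is identically $1$ on
$Y$.

Write both sides of $F(\alpha t)=z_1(\alpha t)^{\dim V}$ as linear combinations of characters
of $\T$. The trivial character has coefficient $1$ on the left and $0$ on the right. This
contradicts the linear independence of characters. \qed

\end{document}
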